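\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Id}{id}
\newcommand*{\R}{\mathbb{R}}

\title{A short proof of rank one rigidity for\\ invariant horospherical mean curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Knieper, Park and Peyerimhoff proved that a rank one manifold without conjugate points, with $R$ and $\nabla R$ bounded, is asymptotically harmonic if its horospherical mean curvature is continuous, reversible and invariant under the geodesic flow. We give a short proof based on the Riccati equation, Peano's existence theorem and a nearest point argument. It uses no Busemann functions, stable manifolds or invariance of domain, and it does not need reversibility. Their theorem on rank one D'Atri spaces follows in a few more lines.
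\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

This note gives a simpler proof of the two main theorems of Knieper, Park and Peyerimhoff \cite{KPP}. Subsection \ref{subsec:results} contains the statements. Subsection \ref{subsec:history} compares the proofs and records where the ideas come from.

\subsection{Results}\label{subsec:results}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\ge2$ without conjugate points. We write $R$ for its curvature tensor and $\phi^t$ for the geodesic flow on its unit tangent bundle $SM$. A function $f$ on $SM$ is \emph{invariant} if $f\circ\phi^t=f$ for all $t\in\R$.

For $v\in SM$, let $U(v)$ and $S(v)$ be the unstable and stable solutions of the Riccati equation. These symmetric endomorphisms of $v^\bot$ are recalled in Section \ref{sec:background}. Put
$$ h(v)=\trace U(v),\qquad D(v)=U(v)-S(v). $$
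The function $h$ is the \emph{horospherical mean curvature function}, and $M$ is \emph{asymptotically harmonic} if $h$ is constant. As in \cite{K,KPP}, $M$ has \emph{rank one} if $D(v)$ is invertible for at least one $v\in SM$.

\begin{thm}\label{thm:main1}
Let $M$ have no conjugate points and rank one, and let $R$ and $\nabla R$ be bounded. If $h$ is continuous and invariant, then $M$ is asymptotically harmonic. Moreover, $\det D$ is a positive constant and the geodesic flow is Anosov with respect to the Sasaki metric.
\end{thm}

This contains \cite[Theorem 4]{KPP}, where $h(v)=h(-v)$ is an additional hypothesis.

For the second result, let $\theta_r(v)$ be the volume density, in the direction $v$, of the geodesic sphere of radius $r$ about the footpoint of $v$. Then $M$ is a \emph{D'Atri space} if $\theta_r(v)=\theta_r(-v)$ for all $r>0$ and $v\in SM$. It is \emph{harmonic} if each $\theta_r$ is constant on $SM$.

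\begin{thm}[{\cite[Theorem 7]{KPP}}]\label{thm:main2}
Let $M$ be a D'Atri space of rank one without conjugate points. If $R$ and $\nabla R$ are bounded and $h$ is continuous, then $M$ is a harmonic manifold with Anosov geodesic flow.
\end{thm}

The theorems are proved in Sections \ref{sec:rankone} and \ref{sec:datri}, respectively.

\subsection{History, context and method}\label{subsec:history}

The function $\det D$ is a standard tool for \textbf{asymptotically harmonic manifolds}. On such manifolds it was shown to be constant by Heber, Knieper and Shah \cite{HKS} in strictly negative curvature, by Zimmer \cite{Zi12} in the compact case, and by Knieper and Peyerimhoff \cite{KP} when $R$ and $\nabla R$ are bounded. In \cite{KPP}, the method was extended to show that $h$ itself is constant.

The \textbf{proof in \cite{KPP}} has two parts. The first shows that $\det D$ and $\trace D$ are constant on the stable and unstable leaves of rank one vectors. It relies on Eschenburg's $C^2$-regularity theorem for Busemann functions and on the estimates of \cite[Sections 2 and 3]{KP} for spheres of finite radius. The second part shows that such leaves sweep out an open subset of $SM$. It requires two divergence theorems for geodesics, a distortion bound for horospheres, continuous dependence of Busemann gradients on the defining vector, and Brouwer's invariance of domain.

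We keep the use of $\det D$, and the principle from E.~Hopf's ergodicity argument that a uniformly continuous invariant function is constant on curves contracted by the flow. The \textbf{main simplification} is that leaves are not needed. It suffices to find, through each point of a level set of $(h,\det D)$, short curves in that level set whose velocities span the tangent space of $SM$. Peano's theorem supplies these curves, and it does not matter whether they are unique or how they fit together. A nearest point argument then shows that the level set is all of $SM$. This replaces the whole second part of the earlier proof. In the first part, we compare the limiting Riccati solutions directly, so no estimates for finite spheres are required.

The \textbf{individual tools} are known. The nearest point argument is the one Bony \cite{Bon} used for his maximum principle. The use of Dini's theorem in Step 1 is taken from Zimmer \cite{Zi14} (see also \cite[Lemma 3.1]{KP}), and the differentiation of $\det D$ from \cite[Lemma 2.2]{HKS}. The decay estimate in Step 2 is due to Bolton \cite{Bol}. We derive it from a monotone quadratic form, a technique familiar from Lewowicz \cite{Lew}. Step 3 is a finite difference version of \cite[Sections 2.1 and 2.3]{KP}, where the underlying Wronskian formula is traced back to E.~Hopf. All of these steps are proved below. The only geometric results we quote are Proposition \ref{prop:green} and, for Theorem \ref{thm:main2}, Proposition \ref{prop:heber}.

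\section{Background and notation}\label{sec:background}

Let $c_v$ be the geodesic with $\dot c_v(0)=v\in SM$, and let $R_v(t)=R(\cdot,\dot c_v(t))\dot c_v(t)$, acting on $\dot c_v(t)^\bot$. A prime denotes the covariant derivative along $c_v$. Let $A_v$ be the solution of
$$ A_v''+R_vA_v=0,\qquad A_v(0)=0,\quad A_v'(0)=\Id, $$
so that $\theta_r(v)=\det A_v(r)$. Since there are no conjugate points,
\begin{equation}\label{eq:Ur}
U_r(v)=A'_{\phi^{-r}v}(r)\,A_{\phi^{-r}v}(r)^{-1}
\end{equation}
is defined for $r>0$ and is continuous in $v$. It is the shape operator of the sphere of radius $r$ about $c_v(-r)$. The following facts are classical; see \cite{Gr}, \cite[Section 2]{Eb}, or \cite[Chapter 1, Section 2]{K0}.

\begin{proposition}\label{prop:green}
Suppose that $M$ has no conjugate points and that, for some $k>0$, we have $\Vert R_v(t)\Vert\le k^2$ for all $v$ and $t$. As $r\to\infty$, the symmetric endomorphisms $U_r(v)$ decrease to a limit $U(v)$. With $S(v)=-U(-v)$, we have
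$$ -k\Id\le S(v)\le U(v)\le k\Id, $$
and both $t\mapsto U(\phi^tv)$ and $t\mapsto S(\phi^tv)$ solve the Riccati equation $P'+P^2+R_v=0$.
\end{proposition}

Subtracting the two Riccati equations gives, along every geodesic,
\begin{equation}\label{eq:D}
D'=S^2-U^2=-UD-DS.
\end{equation}
The Riccati equation also shows that normal fields along $c_v$ with $J'=SJ$, or with $J'=UJ$, are Jacobi fields. They are called \emph{stable} and \emph{unstable}, respectively.

We give $SM$ the Sasaki metric and denote its distance function by $d$. If $v$ has footpoint $p$, then $T_vSM$ is the orthogonal sum $T_pM\oplus v^\bot$. In this splitting, the generator of the flow is $G(v)=(v,0)$, and the differential $\phi^t_*$ sends $(J(0),J'(0))$ to $(J(t),J'(t))$, where $J$ is a Jacobi field. Hence the \emph{Green bundles}
$$ E^s(v)=\{(x,S(v)x):x\in v^\bot\},\qquad E^u(v)=\{(x,U(v)x):x\in v^\bot\} $$
are preserved by $\phi^t_*$. Their intersection is isomorphic to $\ker D(v)$, so counting dimensions gives
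\begin{equation}\label{eq:split}
T_vSM=E^s(v)\oplus E^u(v)\oplus\R G(v)\qquad\text{whenever }\det D(v)>0.
\end{equation}

\section{Rank one manifolds with invariant horospherical mean curvature}\label{sec:rankone}

In this section, $M$ satisfies the hypotheses of Theorem \ref{thm:main1}. Fix $v_0\in SM$ and $\alpha$ with $0<\alpha<\det D(v_0)$, and put
$$ SM_\alpha=\{v\in SM:\det D(v)>\alpha\}. $$
The $n-1$ eigenvalues of $D$ lie in $[0,2k]$. With $\rho=\alpha/(2k)^{n-2}$, we therefore have
\begin{equation}\label{eq:rho}
\rho\Id\le D\le 2k\Id\qquad\text{on }SM_\alpha.
\end{equation}
We establish the following claims in turn.
\begin{description}
\item[Step 1] $U$ and $S$ are continuous and $\det D$ is invariant.
\item[Step 2] Stable Jacobi fields decay exponentially on $SM_\alpha$.
\item[Step 3] $h$ and $\det D$ are uniformly continuous on $SM_\alpha$.
\item[Step 4] $h$ and $\det D$ are constant.
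\end{description}

\subsection{Step 1: $U$ and $S$ are continuous and $\det D$ is invariant}

Since $U_r-U\ge0$, we have $\Vert U_r-U\Vert\le\trace U_r-h$. The functions on the right are continuous and decrease to $0$. By Dini's theorem, $U_r\to U$ locally uniformly. Thus $U$ is continuous, and so are $S$, $D$, $E^s$ and $E^u$.

Invariance of $h$ gives $\trace U=h(v)$ and $\trace S=-h(-v)$ along all of $c_v$. By \eqref{eq:D} and Jacobi's formula, $(\det D)'=-(\trace U+\trace S)\det D$. Hence
$$ \det D(\phi^tv)=e^{t(h(-v)-h(v))}\det D(v)\qquad\text{for all }t\in\R. $$
The left side is bounded, and a multiple of an exponential that is bounded on $\R$ is constant. So $\det D$ is invariant. In particular, $SM_\alpha$ is open and preserved by the flow. \qed

\subsection{Step 2: Stable Jacobi fields decay exponentially on $SM_\alpha$}

Let $J$ be a stable Jacobi field along $c_v$, where $v\in SM_\alpha$, and put $Q=\langle DJ,J\rangle$. By Step 1, \eqref{eq:rho} holds along all of $c_v$. Using \eqref{eq:D} and $J'=SJ$, we get
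$$ Q'=-\langle(UD+DS)J,J\rangle+2\langle DJ,SJ\rangle=-\Vert DJ\Vert^2\le-\rho\,Q. $$
Thus $Q(t)\le e^{-\rho t}Q(0)$ for $t\ge0$. With $a=\sqrt{2k/\rho}$, it follows from \eqref{eq:rho} and $\Vert S\Vert\le k$ that
\begin{equation}\label{eq:decay}
\Vert J(t)\Vert\le a\,e^{-\rho|t|/2}\Vert J(0)\Vert,\qquad \Vert J'(t)\Vert\le k\Vert J(t)\Vert
\end{equation}
for $t\ge0$. For an unstable field, the same computation gives $Q'=\Vert DJ\Vert^2\ge\rho\,Q$, so \eqref{eq:decay} holds for $t\le0$. \qed

\subsection{Step 3: $h$ and $\det D$ are uniformly continuous on $SM_\alpha$}

The bound on $\nabla R$ enters only through the next lemma.

\begin{lemma}\label{lem:frames}
There is a constant $C>0$ with the following property. For any $v,w\in SM$, there are parallel orthonormal frames of $\dot c_v^\bot$ and $\dot c_w^\bot$ in which the matrices of $R_v$ and $R_w$ satisfy
$$ \Vert R_v(t)-R_w(t)\Vert\le Ce^{C|t|}\,d(v,w)\qquad\text{for all }t\in\R. $$
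\end{lemma}

\begin{proof}
Join $v$ to $w$ by a smooth curve $\gamma(s)$ in $SM$ of length at most $2d(v,w)$. Transport an orthonormal basis $e_1,\dots,e_{n-1}$ of $v^\bot$ along $\gamma$ by $\nabla_se_i=-\langle e_i,\nabla_s\gamma\rangle\gamma$. Together with $e_n=\gamma$, this gives an orthonormal frame for each $s$. Extend it by parallel transport along $t\mapsto c_{\gamma(s)}(t)$, and put $Y=\partial_sc_{\gamma(s)}(t)$. Then
$$ \nabla_tY=\nabla_se_n,\qquad \nabla_t(\nabla_se_i)=R(e_n,Y)e_i\quad(1\le i\le n). $$
This is a linear system for $Y,\nabla_se_1,\dots,\nabla_se_n$ with uniformly bounded coefficients. At $t=0$, each of these vectors has norm at most $\Vert\dot\gamma(s)\Vert$. By Gronwall's inequality, their norms at time $t$ are at most $C_1e^{C_1|t|}\Vert\dot\gamma(s)\Vert$, with $C_1$ depending only on $M$. Since $R$ and $\nabla R$ are bounded, the product rule gives a bound of the same form for $\partial_s\langle R(e_i,e_n)e_n,e_j\rangle$. Integrating over $s$ proves the lemma.
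\end{proof}

Now let $v,w\in SM_\alpha$, and use these frames to regard normal fields along $c_v$ and $c_w$ as maps $\R\to\R^{n-1}$. Given unit vectors $x,y\in\R^{n-1}$, let $J$ and $K$ be the stable Jacobi fields along $c_v$ and $c_w$ with $J(0)=x$ and $K(0)=y$. The Wronskian $W=\langle J',K\rangle-\langle J,K'\rangle$ satisfies
$$ W(0)=\langle(S(v)-S(w))x,y\rangle,\qquad W'=\langle(R_w-R_v)J,K\rangle, $$
and $W(t)\to0$ as $t\to\infty$ by \eqref{eq:decay}. Integrating $W'$ over $[0,\infty)$ and applying \eqref{eq:decay} and Lemma \ref{lem:frames}, we obtain
$$ \Vert S(v)-S(w)\Vert\le a^2\int_0^\infty e^{-\rho t}\min\bigl\{2k^2,\;Ce^{Ct}d(v,w)\bigr\}\,dt. $$
Unstable fields on $(-\infty,0]$ give the same bound for $\Vert U(v)-U(w)\Vert$, in the same frames. The bound depends only on $d(v,w)$, and by dominated convergence it tends to $0$ as $d(v,w)\to0$. Trace and determinant are independent of the frame and Lipschitz on bounded sets of matrices. Hence $h$ and $\det D$ are uniformly continuous on $SM_\alpha$ with respect to $d$. \qed

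\subsection{Step 4: $h$ and $\det D$ are constant}

\begin{proposition}\label{prop:const}
Let $F:SM\to\R^m$ be continuous and invariant, and uniformly continuous on $SM_\alpha$. If a non-empty level set $Z$ of $F$ lies in $SM_\alpha$, then $Z=SM$.
\end{proposition}

\begin{proof}
Let $v\in Z$ and $\xi\in E^s(v)$. Since $E^s$ is a continuous bundle, $\xi$ extends to a continuous vector field with values in $E^s$. By Peano's existence theorem, this field has a $C^1$ integral curve $\gamma:[-\epsilon,\epsilon]\to SM_\alpha$ with $\gamma(0)=v$ and $\dot\gamma(0)=\xi$. The curves $\phi^t\circ\gamma$ stay in $SM_\alpha$. As $\gamma$ is everywhere tangent to $E^s$, \eqref{eq:decay} shows that their lengths tend to $0$ as $t\to\infty$. Invariance and uniform continuity now give
$$ F(\gamma(s))-F(v)=F(\phi^t\gamma(s))-F(\phi^tv)\longrightarrow0\qquad(t\to\infty), $$
so $\gamma$ lies in $Z$. The same argument with $t\to-\infty$ applies to $\xi\in E^u(v)$, and the orbit of $v$ also lies in $Z$. By \eqref{eq:split}, we have shown:
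\begin{quote}
$(*)$ For every $v\in Z$, the velocities $\dot\gamma(0)$ of $C^1$ curves $\gamma:[-\epsilon,\epsilon]\to Z$ with $\gamma(0)=v$ span $T_vSM$.
\end{quote}

Suppose that $Z\ne SM$. Since $SM$ is connected, the closed set $Z$ has a boundary point. Identify a neighbourhood of this point with $\R^{2n-1}$ by a smooth chart. There $Z$ is a closed, non-empty, proper subset. Choose $w\in\R^{2n-1}\setminus Z$, and let $v\in Z$ be a point nearest to $w$ in the Euclidean norm. For each curve $\gamma$ as in $(*)$, the function $|\gamma(s)-w|^2$ has a local minimum at $s=0$. So all the velocities $\dot\gamma(0)$ are orthogonal to $v-w\ne0$, which contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Take $F=(h,\det D)$. Its level set through $v_0$ lies in $SM_\alpha$, because $\det D(v_0)>\alpha$. By Steps 1 and 3, Proposition \ref{prop:const} applies, so $h$ and $\det D$ are constant. In particular, $SM_\alpha=SM$. The continuous invariant splitting \eqref{eq:split} and the estimates \eqref{eq:decay} therefore hold on all of $SM$, which means that the geodesic flow is Anosov.
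\end{proof}

\section{Rank one D'Atri spaces}\label{sec:datri}

As in \cite{KPP}, the D'Atri condition is used through the following known property, which involves neither the rank nor curvature bounds.

\begin{proposition}[{see \cite[Lemma 4.6]{He} and \cite[Section 5]{CH}}]\label{prop:heber}
On a complete D'Atri space, $\theta_r:SM\to\R$ is invariant for every $r>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By \eqref{eq:Ur} and Proposition \ref{prop:heber},
$$ \trace U_r(v)=\frac{\partial}{\partial t}\Big|_{t=r}\log\theta_t(\phi^{-r}v)=\frac{\partial}{\partial t}\Big|_{t=r}\log\theta_t(v) $$
is an invariant function of $v$. Letting $r\to\infty$ shows that $h$ is invariant. By Theorem \ref{thm:main1}, the geodesic flow is Anosov and $SM_\alpha=SM$.

Fix $r>0$ and let $v,w\in SM$. Since $R$ is bounded, $A_v$ and $A_w$ are bounded on $[0,r]$, uniformly in $v$ and $w$. In the frames of Lemma \ref{lem:frames}, the difference $B=A_v-A_w$ solves
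$$ B''+R_vB=(R_w-R_v)A_w,\qquad B(0)=B'(0)=0. $$
That lemma and Gronwall's inequality give $\Vert B(r)\Vert\le C_r\,d(v,w)$, with $C_r$ independent of $v$ and $w$. Hence the invariant function $\theta_r$ is Lipschitz on $SM$. By Proposition \ref{prop:const} it is constant, so $M$ is harmonic.
\end{proof}

\end{document}
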